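\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\DTCS}{\mathrm{DTCS}}
\newcommand{\qup}{q^\uparrow}
\newcommand{\bt}{\mathbf t}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[A short proof of the occupation measure theorem]
{The Critical Beta-splitting Random Tree: A short proof of the occupation measure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Follow the path from the root to a random leaf in the critical beta-splitting tree with $n$ leaves. As $n\to\infty$, the probability of meeting a clade of size $i\ge2$ tends to $6h_{i-1}/(\pi^2(i-1))$, where $h_k$ is the harmonic sum. This theorem determines the limit fringe tree. It has been proved by a delicate coupling, by renewal theory for subordinators, and by complex analysis. We prove it with two telescoping sums and a coupling that succeeds with probability at least $1/m$ at each integer $m$. The idea is to attach to the path a hidden integer \emph{phase}, whose stationary distribution is $6/(\pi^2j^2)$.

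The same coupling gives the sharp error exponent $1.567\ldots$, previously reached by Mellin inversion, with a bound that is uniform in $i$.
\end{abstract}

\maketitle

{\tt {\bf Keywords:} Coupling, fringe tree, harmonic descent chain, random tree.

MSC 60C05; 05C05, 60J10.}

\tableofcontents

\section{Introduction}

The critical beta-splitting tree was proposed by Aldous \cite{clad} as a model for unbalanced phylogenies, and has recently been studied in a series of papers including \cite{AJ3,AJ4,AJL,AP}. In \cite{AJ3}, Aldous and Janson describe the limit of the tree as seen from a random leaf. Their description rests on the \emph{occupation measure theorem} \cite[Theorem 3.1]{AJ3}, an explicit formula for the limiting probability that the leaf lies in a subtree of a given size. They prove it by passing to a continuum limit of the tree and inverting a Mellin transform. Several other proofs are known, and are listed in Section~\ref{sec:OP}.

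This article gives an elementary proof, about a page long, that never leaves the positive integers. Its only outside ingredient is Euler's formula $\sum_j j^{-2}=\pi^2/6$. The continuous-time constructions of \cite{AJ3} (consistency, the growth algorithm, exchangeable partitions) are neither used nor reproved here.

\subsection{Outline of results}
\begin{itemize}
\item Section~\ref{sec:model} sets up the model, states the occupation measure theorem (Theorem~\ref{T:occ}), and reviews earlier proofs.
\item Section~\ref{sec:proof} contains the new proof.
\item In Section~\ref{sec:rate} a closer look at the same coupling recovers the error bound \cite[(6.17)]{AJ3}, in a uniform version (Theorem~\ref{T:rate}).
\item In Section~\ref{sec:fringe} we deduce the description of the fringe tree (Theorem~\ref{T:fringe}).
\item Section~\ref{sec:final} explains where the construction comes from.
\end{itemize}

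\section{The tree and the harmonic descent chain}\label{sec:model}

\subsection{The tree}
Write $h_k:=\sum_{j=1}^k1/j$ and
\begin{equation}\label{q}
q(m,i):=\frac{m}{2h_{m-1}\,i(m-i)},\qquad 1\le i<m.
\end{equation}
Following \cite{AJ3}, we call the random tree $\DTCS(n)$. The tree $\DTCS(1)$ is a single leaf. For $n\ge2$, choose $i$ with probability $q(n,i)$, and give the root independent left and right subtrees distributed as $\DTCS(i)$ and $\DTCS(n-i)$. A \emph{clade} is the subtree formed by a node and all its descendants, and its \emph{size} is its number of leaves.

\subsection{The harmonic descent chain}\label{sec:HD}
The \emph{harmonic descent} (HD) chain is the decreasing Markov chain on $\{1,2,\dots\}$, ending at $1$, with transition probabilities
\begin{equation}\label{qstar}
q^*(m,i):=\frac{2i}{m}\,q(m,i)=\frac{1}{h_{m-1}(m-i)},\qquad 1\le i<m.
\end{equation}
To connect it with the tree, mark a uniform random leaf of $\DTCS(n)$. The marked tree is specified by the clade sizes $n=m_0>\dots>m_L=1$ along the path to that leaf, the left or right turn made at each step, and the subtrees $\bt_1,\dots,\bt_L$ that branch off the path. Since $q(m,i)=q(m,m-i)$ and $\prod_s m_s/m_{s-1}=1/n$, such a configuration has probability
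\begin{multline}\label{spine}
\frac1n\prod_{s=1}^L q(m_{s-1},m_s)\,\Pr\bigl(\DTCS(m_{s-1}-m_s)=\bt_s\bigr)\\
=\prod_{s=1}^L q^*(m_{s-1},m_s)\cdot\tfrac12\cdot\Pr\bigl(\DTCS(m_{s-1}-m_s)=\bt_s\bigr).
\end{multline}
In particular, the clade sizes along the path form the HD chain started at $n$.

\subsection{The occupation measure}\label{sec:OP}
Let $a(n,i)$ be the probability that the HD chain started at $n$ visits $i$, and define
\begin{equation}\label{a}
a(1):=1,\qquad a(i):=\frac{6h_{i-1}}{\pi^2(i-1)},\quad i\ge2.
\end{equation}

\begin{Theorem}[Occupation measure]\label{T:occ}
For every $i\ge1$ we have $a(n,i)\to a(i)$ as $n\to\infty$. Indeed
\begin{equation}\label{occ}
|a(n,i)-a(i)|\le\frac{i-1}{n-1},\qquad 1\le i<n.
\end{equation}
\end{Theorem}

Earlier work on this limit follows four routes.

\smallskip\noindent
{\bf 1.} Aldous, Janson and Li \cite{AJL} show that the limit exists by a shift-coupling, which needs an overshoot estimate and a sharp estimate of the mean absorption time from \cite{AP}. They identify the limit by guessing an invariant measure and proving a uniqueness statement. (A simplification by Pratelli and Rigo is mentioned in \cite{AJ3} as a personal communication; we have not seen it.)

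\smallskip\noindent
{\bf 2.} Iksanov \cite{Iks} gives the shortest earlier proof that we know, and the one closest to ours. He represents the chain by a subordinator and an exponential sample, using a theorem of Gnedin and Pitman \cite[Theorem 5.2]{GP}. He then applies the limit theorem for overshoots of subordinators \cite{BHS}, which supplies the convergence. No rate is obtained.

\smallskip\noindent
{\bf 3.} The Mellin transform proof in \cite{AJ3} also bounds the error. Svihla \cite{Svi} obtains a full asymptotic expansion by applying Rice's contour integral to an exact formula from \cite{AJ4}. Chorbadzhiyska, Minchev and Savov \cite{CMS} express $a(n,i)$ through the potential measure of the subordinator, and expand that measure in a series of residues.

\smallskip\noindent
{\bf 4.} Brandenberger, Chin and Mossel \cite{BCM} show directly from the recursion that $a(n,i)$ decreases in $n\ge i$. This gives the existence of the limit; for its value they refer to the earlier proofs. They also prove an $O(1/n)$ error bound and find the exact exponent of the error.

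\smallskip
The proof below obtains existence, value and error bound together, and quotes none of these results.

\section{Proving Theorem \ref{T:occ} via a hidden phase}\label{sec:proof}

\subsection{The construction}
For integers $j\ge1$ define
\begin{equation}\label{defs}
p_m(j):=\frac{j}{m-1+j},\qquad
\nu_m(j):=\frac{m-1}{h_{m-1}\,j\,(m-1+j)},\qquad
w(j):=\frac{6}{\pi^2j^2},
\end{equation}
where $m\ge1$ for $p_m$ and $m\ge2$ for $\nu_m$. Then $w$ is a probability distribution. So is each $\nu_m$, because
\begin{equation}\label{tel}
\sum_{j\ge1}\frac1{j(j+k)}=\frac1k\sum_{j\ge1}\Bigl(\frac1j-\frac1{j+k}\Bigr)=\frac{h_k}{k},\qquad k\ge1.
\end{equation}
Take independent random variables $U_m$ $(m\ge1)$, uniform on $(0,1)$, and $J_m$ $(m\ge2)$, with distribution $\nu_m$.

Fix $n\ge2$. A \emph{walker} leaves $n$ and goes through $n-1,n-2,\dots,1$ in turn, carrying a positive integer called its \emph{phase}. It obeys one rule.
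\begin{quote}
On arriving at $m$ in phase $j$, the walker \emph{stops} there if $U_m\le p_m(j)$, and then leaves in phase $J_m$. Otherwise it passes $m$ and remains in phase $j$.
\end{quote}
Every walker stops at $1$, since $p_1(j)=1$, and its walk ends there.

We run two walkers, using the same $U_m$ and $J_m$. Walker $A$ is regarded as having stopped at $n$, and so leaves $n$ in phase $J_n$. Walker $B$ leaves $n$ in a phase with distribution $w$, independent of everything else.

\subsection{The proof}
\begin{proof}[Proof of Theorem \ref{T:occ}]
The case $i=1$ is trivial, as $a(n,1)=1$. There are three steps.

\medskip\noindent
{\em Step 1. The stops of $A$ form the HD chain.}
Condition on a stop at $m\ge2$ and on all previous stops. This involves neither $J_m$ nor any variable with index less than $m$. So the next stop is at $i<m$ with probability
\begin{equation}\label{next}
\sum_{j\ge1}\nu_m(j)\,p_i(j)\prod_{\ell=i+1}^{m-1}\bigl(1-p_\ell(j)\bigr)
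=\frac1{h_{m-1}}\sum_{j\ge1}\frac{b_j}{i-1+j},
\end{equation}
where $b_j:=\prod_{\ell=i}^{m-1}\ell/(\ell+j)$. Now $b_{j-1}/b_j=(m-1+j)/(i-1+j)$, and hence
\[
\frac{b_j}{i-1+j}=\frac{b_{j-1}-b_j}{m-i}.
\]
Since $b_0=1$ and $b_j\to0$, the sum telescopes and \eqref{next} equals $q^*(m,i)$. Thus $A$ stops at $i$ with probability $a(n,i)$.

\medskip\noindent
{\em Step 2. The phase of $B$ is stationary.}
By \eqref{a} and \eqref{defs}, for $m\ge2$,
\begin{equation}\label{balance}
w(j)\,p_m(j)=\frac{6}{\pi^2\,j\,(m-1+j)}=a(m)\,\nu_m(j).
\end{equation}
Suppose that $B$ arrives at $m$ with phase distribution $w$. Summing \eqref{balance} over $j$ shows that it stops at $m$ with probability $a(m)$. It then leaves $m$ in phase $j$ with probability
\[
w(j)\bigl(1-p_m(j)\bigr)+a(m)\,\nu_m(j)=w(j).
\]
By induction its phase has distribution $w$ throughout. Thus $B$ stops at each $i<n$ with probability exactly $a(i)$.

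\medskip\noindent
{\em Step 3. The walkers merge.}
Call $m$ a \emph{barrier} if $U_m\le1/m$. Since $p_m(j)\ge p_m(1)=1/m$ for all $j$, both walkers stop at a barrier $m$. Both leave it in phase $J_m$, and they behave identically from then on. So they can disagree about stopping at $i$ only if none of $i,\dots,n-1$ is a barrier. Therefore
\[
|a(n,i)-a(i)|\le\prod_{m=i}^{n-1}\Bigl(1-\frac1m\Bigr)=\frac{i-1}{n-1}.\qedhere
\]
\end{proof}

\section{The rate of convergence}\label{sec:rate}

The error bound in \cite[(6.17)]{AJ3} is $O(n^{s_1-1})$ for fixed $i$. Here $s_1\doteq-0.567$ is the root in $(-1,0)$ of $\psi(s)=\psi(1)$, and $\psi$ is the digamma function. We can define this exponent without $\psi$. The function $g(x):=\sum_{j\ge1}1/(j(j-x))$ increases continuously from $-\infty$ to $+\infty$ on $(1,2)$, so there is a unique $\gamma\in(1,2)$ with
\begin{equation}\label{gamma}
\sum_{j\ge1}\frac1{j(j-\gamma)}=0.
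\end{equation}
The standard series for $\psi$ reads $\psi(1-x)-\psi(1)=-xg(x)$, and so $\gamma=1-s_1\doteq1.567$.

\begin{Theorem}\label{T:rate}
For all $2\le i<n$,
\begin{equation}\label{rate}
|a(n,i)-a(i)|\le\prod_{m=i+1}^{n-1}\frac{m-1}{m-1+\gamma}\le\Bigl(\frac{i+1}{n}\Bigr)^{\gamma}.
\end{equation}
\end{Theorem}

The exponent cannot be improved, since $a(n,i)-a(i)=n^{-\gamma+o(1)}$ for fixed $i\ge2$ by \cite[Theorem 1.1]{BCM}; the leading constant is given in \cite{Svi}.

Step 3 above loses something because walkers can also merge by entering the same phase away from a barrier. To account for this we compare each walker with one that starts in phase $1$, and measure the discrepancy by the bounded function
\[
V(j):=\frac{j-1}{j-\gamma}.
\]
Note that $V(1)=0$, and $V(j)>1$ for $j\ge2$. For a distribution $\mu$ we write $\mu(V):=\sum_j\mu(j)V(j)$.

\begin{Lemma}\label{L:V}
Let $m\ge2$.
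\begin{enumerate}
\item[(i)] $\nu_m(V)=m/(m-1+\gamma)$ and $w(V)=1/\gamma$. Both are less than $1$.
\item[(ii)] If a walker arrives at $m$ in phase $j$, and $G$ is the phase in which it leaves, then
\[
\Ex\bigl[V(G);\,U_m>1/m\bigr]=\frac{m-1}{m-1+\gamma}\,V(j).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): For $k\ge0$ we have the partial fraction identity
\[
\frac{(k+\gamma)V(j)}{j+k}=\frac{\gamma-1}{j-\gamma}+\frac{k+1}{j+k}.
\]
Divide by $j$ and sum over $j$. The first term on the right contributes $0$, by \eqref{gamma}. So $V$ has mean $(k+1)/(k+\gamma)$ under the distribution proportional to $1/(j(j+k))$. Take $k=m-1$ and $k=0$.

(ii): The walker passes $m$ if $U_m>p_m(j)$, and takes phase $J_m$ if $1/m<U_m\le p_m(j)$. By (i), the expectation is therefore
\begin{align*}
&\bigl(1-p_m(j)\bigr)V(j)+\Bigl(p_m(j)-\frac1m\Bigr)\frac{m}{m-1+\gamma}\\
&\qquad=\frac{(m-1)(j-1)}{m-1+j}\Bigl(\frac1{j-\gamma}+\frac1{m-1+\gamma}\Bigr)
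=\frac{m-1}{m-1+\gamma}\,V(j).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rate}]
Let $R$ be the product in \eqref{rate}, and let $f(j)$ be the probability that a walker leaving $n$ in phase $j$ stops at $i$. By Steps 1 and 2, $a(n,i)=\nu_n(f)$ and $a(i)=w(f)$.

Run together two walkers that leave $n$ in phases $j$ and $1$. Let $G$ be the phase in which the first arrives at $i$, and let $C$ be the event that none of $i+1,\dots,n-1$ is a barrier. Outside $C$, both walkers arrive at $i$ in the same phase. On $C$, the second arrives in phase $1$, because a walker in phase $1$ stops only at barriers. Hence
\[
f(j)-f(1)=\Ex\bigl[p_i(G)-p_i(1);\,C\bigr].
\]
We have $0\le p_i(G)-p_i(1)\le\mathbf 1_{\{G\ne1\}}\le V(G)$. Applying Lemma~\ref{L:V}(ii) at each of $i+1,\dots,n-1$ gives $\Ex[V(G);C]=R\,V(j)$. Thus
\[
f(1)\le f(j)\le f(1)+R\,V(j).
\]
Average this over $\nu_n$, and then over $w$. By Lemma~\ref{L:V}(i), both $a(n,i)$ and $a(i)$ lie in the interval $[f(1),f(1)+R]$. This is the first inequality in \eqref{rate}.

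For the second, Bernoulli's inequality $1-\gamma x\le(1-x)^\gamma$ with $x=1/(m-1+\gamma)$ gives
\[
R\le\prod_{m=i+1}^{n-1}\Bigl(\frac{m-2+\gamma}{m-1+\gamma}\Bigr)^\gamma
=\Bigl(\frac{i-1+\gamma}{n-2+\gamma}\Bigr)^\gamma\le\Bigl(\frac{i+1}n\Bigr)^\gamma.\qedhere
\]
\end{proof}

\section{The fringe tree}\label{sec:fringe}

We now recover \cite[Theorem 5.1]{AJ3}. The deduction is the time reversal used there, included for completeness. Go from the marked leaf of $\DTCS(n)$ towards the root. Put $K_0:=1$, and at step $s\ge1$ record the size $K_s$ of the clade reached, the sibling subtree that joins the path, and the side on which it joins.

\begin{Theorem}[Fringe tree]\label{T:fringe}
For each fixed $r$, the record of the first $r$ steps converges in total variation, as $n\to\infty$, to that of the following process.
\begin{enumerate}
\item[(a)] The sizes $(K_s)$ form a Markov chain started at $1$, with transition probabilities $\qup(i,j):=a(j)q^*(j,i)/a(i)$. Explicitly,
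\begin{align*}
\qup(1,j)&=\frac{6}{\pi^2(j-1)^2},&&j\ge2,\\
\qup(i,j)&=\frac{i-1}{h_{i-1}(j-1)(j-i)},&&2\le i<j.
\end{align*}
\item[(b)] Given the sizes, all siblings and sides are independent. The sibling at step $s$ is distributed as $\DTCS(K_s-K_{s-1})$, and each side is left or right with probability $1/2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The explicit formulas follow from \eqref{qstar} and \eqref{a}. Each row of $\qup$ sums to $1$, by Euler's formula for $i=1$ and by \eqref{tel} for $i\ge2$.

Let $1=k_0<\dots<k_r$. The event that $K_s=k_s$ for all $s\le r$ says that the HD chain visits $k_r$ and then steps through $k_{r-1},\dots,k_0$. Its probability is $a(n,k_r)\prod_{s=1}^rq^*(k_s,k_{s-1})$, which by Theorem~\ref{T:occ} tends to
\begin{equation}\label{reverse}
a(k_r)\prod_{s=1}^rq^*(k_s,k_{s-1})=\prod_{s=1}^r\qup(k_{s-1},k_s).
\end{equation}
These limits sum to $1$ over $(k_1,\dots,k_r)$. So the path has at least $r$ steps with probability tending to $1$, and $(K_1,\dots,K_r)$ converges in total variation. This gives (a). By \eqref{spine}, (b) already holds for every finite $n$.
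\end{proof}

\begin{Remark}
The coupling also gives a rate here. Step 1 applies to walker $B$ from any of its stops onwards. So, for $k_r<n$, the probability that the lowest $r+1$ stops of $B$ are $k_0,\dots,k_r$ is exactly \eqref{reverse}. These probabilities determine the law of the set of stops of $B$, which is therefore the law of the range of the chain in (a), restricted to $[1,n-1]$. By Step 3, for $k<n$, the walkers $A$ and $B$ have the same stops in $[1,k]$ except with probability at most $(k-1)/(n-1)$. Together with (b), this shows that the largest clade of size at most $k$ containing the marked leaf is within total variation distance $(k-1)/(n-1)$ of its limit.
\end{Remark}

\section{Final remarks}\label{sec:final}

\subsection{Where the phases come from}
This subsection is motivation only, and the proofs above do not depend on it. The subordinator in \cite{AJ3,Iks} has L\'evy density
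\[
\frac{e^{-x}}{1-e^{-x}}=\sum_{j\ge1}\frac1j\cdot je^{-jx}.
\]
Thus jumps of ``phase'' $j$ occur at rate $1/j$ and have exponential length with mean $1/j$. In Iksanov's representation, state $m$ corresponds to a spacing of the exponential sample, which is itself exponential with rate $m-1$. The state is visited when the range of the subordinator meets this spacing. A jump of phase $j$ that is in progress when the spacing begins will end inside it with probability $j/(m-1+j)$, which is our $p_m(j)$.

The fraction of the line covered by jumps of phase $j$ is proportional to $\frac1j\cdot\frac1j$, which is our $w(j)$. So $6/\pi^2$ is the normalizing constant of the stationary phase, and the formula for $a(i)$, guessed in \cite{AJL}, is the average $\sum_jw(j)p_i(j)$.

\subsection{Related ideas}
The general devices used here are classical. Tracking the current exponential component is the basic method of phase-type renewal theory \cite[Chapter III]{Asm}. Merging two chains by means of a common lower bound on their transition probabilities is Doeblin's coupling \cite{Lin}. The mixture of exponentials above is used in \cite{CMS}, for the analytic purpose of expanding the potential measure. The invariance of $(a(i))$ under $q^*$ was observed in \cite[Section 2]{AJL}, and increasing chains arising from stationary regenerative sets, like the one in Theorem~\ref{T:fringe}, are studied in general in \cite{GP2}.

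What appears to be new is the construction \eqref{defs} of the HD chain directly on the integers, together with the barrier coupling and the identity in Lemma~\ref{L:V}(ii).

\end{document}
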